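\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\bbar}{\begin{pmatrix}}
\newcommand{\ebar}{\end{pmatrix}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Timelike CMC surfaces on all small cells]{Timelike Constant Mean Curvature Surfaces on All Small Cells, and their Generic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

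\begin{abstract}
Timelike surfaces of constant mean curvature $H\neq0$ in Lorentz-Minkowski 3-space are obtained from a Birkhoff factorization, which fails on an infinite sequence of small cells. Brander and Svensson examined four of these cells. We treat all of them. For semi-regular data the surface is bounded at just one small cell and tends to infinity at four. At each of the others it is unbounded, and its finite limit points form a finite union of parallel lightlike lines, which we determine. We also recognize the finite singularities without assuming them non-degenerate or non-characteristic, and prove that exactly five types are generic: cuspidal edges, swallowtails, cuspidal cross caps, cuspidal beaks and $D_4^+$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many surfaces are constructed by factorizing a map into a loop group. If the underlying Lie group is not compact, the factorization exists only on an open dense set, the \emph{big cell}, whose complement is a sequence of \emph{small cells}. Two questions arise. What does the surface do at each small cell? Where it stays finite, which singularities are generic?

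For spacelike constant mean curvature (CMC) surfaces in Lorentz-Minkowski space $\LL^3$, the two small cells of lowest codimension were studied in \cite{brs,br}. The timelike case was taken up by Brander and Svensson \cite{bs}, using the representation of Dorfmeister, Inoguchi and Toda \cite{dit}. Here the small cells $\PP^k$ are indexed by the non-zero integers. By \cite[Theorem 5.2]{bs}, the surface has a finite singularity at $\PP^1$ and tends to infinity at $\PP^{-1}$ and $\PP^2$. That theorem allows both finite and infinite limits at $\PP^{-2}$, and does not cover $|k|\geq3$. The main result on singularities, \cite[Theorem 6.8]{bs}, concerns non-degenerate points on $\PP^1$ where the singular curve is non-characteristic. Among such points the generic ones are cuspidal edges, swallowtails and cuspidal cross caps.

Later work has gone further for neighbouring classes of surfaces. For timelike \emph{minimal} surfaces, which have an explicit Weierstrass formula, Akamine \cite{ak} gave criteria for cuspidal butterflies, cuspidal beaks, $(2,5)$-cuspidal edges, and cuspidal $S_1$ and $D_4$ singularities. Brander and Tari \cite{bt} classified the generic bifurcations of pseudospherical surfaces. Akamine and Kiyohara \cite{akk} treated minimal surfaces in the Lorentzian Heisenberg group. For timelike CMC surfaces in $\LL^3$ with $H\ne0$, we know of no advance on \cite{bs} for either question.

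\subsection{Results of this article}
Call $n=|\lfloor k/2\rfloor|$ the \emph{level} of $\PP^k$, where $\PP^0$ is the big cell. Theorem \ref{cellthm} shows that the level governs the behaviour of the surface $f$:
\[
\begin{array}{lcl}
n=0\quad(k=0,1) &\leftrightarrow& f\text{ is smooth},\\
n=1\quad(k=-1,\pm2,3)&\leftrightarrow& \|f\|\to\infty,\\
n\geq2&\leftrightarrow& f\text{ is unbounded, and accumulates on }n-1\text{ lines}.
\end{array}
\]
The lines are lightlike, parallel, and spaced $2/|H|$ apart. The first two rows hold for all smooth data. The third holds for the semi-regular data of \cite{bs}, provided that neither component of the Hopf differential vanishes on an interval. Without this proviso some of the lines may be absent, and we determine which. Analyticity is never assumed. In particular, $\PP^1$ is the only small cell at which a semi-regular surface is bounded, and the finite limits allowed at $\PP^{-2}$ in \cite{bs} do not occur.

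The proof reduces the factorization near a point of level $n$ to the first $n$ steps of two continued fractions, one for each null coordinate. The tools for this step are classical: the Herglotz property of canonical systems \cite{db}, and Nevanlinna's form of the Schur algorithm \cite{akh}.

In Section \ref{finitesect} we turn to finite singularities. Theorem \ref{singthm} extends \cite[Theorem 6.8]{bs} to characteristic and degenerate points, with criteria parallel to those of \cite{ak} for $H=0$. Proposition \ref{skprop} treats the higher order degenerations of the cuspidal cross cap. These include the cuspidal $S_1^-$ singularity, which does not occur for $H=0$.

Finally, Theorem \ref{genthm} shows that, for a residual set in the space of \emph{all} smooth data, every singular point has one of five types. None of the five can be removed by perturbation. The cuspidal beaks, which is excluded in \cite{bs} by the non-degeneracy assumption, already occurs stably for semi-regular data.

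\medskip\noindent
\textbf{Notation:} We identify $\LL^3$ with $\mathfrak{sl}(2,\R)$, with $\langle A,B\rangle=\frac12\operatorname{trace}AB$. Put
\[
e_+=\bbar0&1\\0&0\ebar,\quad e_-=\bbar0&0\\1&0\ebar,\quad e_0=e_--e_+,\quad e_1=e_++e_-,\quad e_2=\diag(-1,1).
\]
The norm $\|\cdot\|$ is the Euclidean one for which $e_0,e_1,e_2$ are orthonormal. For $v,w\in\R^2$ let $vw\in\LL^3$ be the map $\frac12\big(v\det(w,\cdot)+w\det(v,\cdot)\big)$. This identifies $\mathrm{Sym}^2\R^2$ with $\LL^3$, equivariantly under $\mathrm{SL}(2,\R)$, and
\[
\tbinom10^2=e_+,\qquad\tbinom01^2=-e_-,\qquad \langle v^2,vw\rangle=0,\qquad[v^2,w^2]=2\det(v,w)\,vw.
\]
The vectors $v^2$ fill one half of the light cone.

\section{Background material}

\subsection{Loop groups}
We untwist the loops of \cite{bs} by setting $\mu=\lambda^2$ and
\[
\bbar a(\lambda^2)&\lambda b(\lambda^2)\\ \lambda^{-1}c(\lambda^2)&d(\lambda^2)\ebar\longmapsto\bbar a(\mu)&b(\mu)\\c(\mu)&d(\mu)\ebar .
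\]
Let $\HH$ be the Banach Lie group of loops $g=\sum g_j\mu^j$ with $\det g=1$, real coefficients, and $\sum(1+|j|)|g_j|<\infty$. Let $\HH^+$ and $\HH^-$ consist of the loops that extend holomorphically to $|\mu|<1$ and to $1<|\mu|\le\infty$ respectively. The subgroups $\G^\pm\subset\HH^\pm$ are defined by requiring $g(0)$ to be upper triangular, respectively $g(\infty)$ to be lower triangular. With $T=\diag(\mu,\mu^{-1})$ and $J=e_+-e_-$, the cells are
\[
\PP^{2j}=\G^-T^j\G^+,\qquad\PP^{2j+1}=\G^-T^jJ\,\G^+\qquad(j\in\mathbb Z).
\]
The loops of level $n$ form the set $\HH^-T^n\HH^+$. We write $\Omega=\HH^-\HH^+=\PP^0\cup\PP^1$.

\begin{theorem}[The Birkhoff decomposition \cite{ps}, Chapter 8]\label{birkhoff}
The group $\HH$ is the disjoint union of the cells, and $\PP^k$ is a locally closed submanifold of codimension $|k|$. The set $\Omega$ is open. Each $g\in\Omega$ is uniquely a product $g_-g_0g_+$, where $g_\pm\in\HH^\pm$, $g_-(\infty)=g_+(0)=I$ and $g_0\in\mathrm{SL}(2,\R)$. The map $g\mapsto(g_-,g_0,g_+)$ is a diffeomorphism. The same holds with the signs interchanged.
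\end{theorem}

\noindent
The theorem is usually stated for complex loops. The complex factorizations of a loop in $\PP^k$ form a principal homogeneous space of a group $\C^*\ltimes\C^{|k|}$, so a real loop has real factors by Hilbert's Theorem 90.

\subsection{The d'Alembert type construction}
Let $M=I_x\times I_y$ be a product of open intervals. By \emph{data} we mean smooth maps $X:I_x\to\HH$ and $Y:I_y\to\HH$ with
\[
X^{-1}X'\in\alpha e_++\mu\beta e_-+\Lie(\G^-),\qquad Y^{-1}Y'\in\mu^{-1}\gamma e_++\delta e_-+\Lie(\G^+),
\]
for some functions $\alpha(x)$, $\beta(x)$, $\gamma(y)$, $\delta(y)$. These are the potential pairs of \cite{bs}, together with initial values. The data are \emph{regular} if $\beta\gamma$ has no zeros. They are \emph{semi-regular} if at each point at most one of $\beta,\gamma$ vanishes, and only to first order. Up to constant factors, $\alpha\beta\,\dd x^2$ and $\gamma\delta\,\dd y^2$ are the components of the Hopf differential.

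Put $\Phi=X^{-1}Y$ and $\Sigma=\Phi^{-1}(\Omega)$. On $\Sigma$ write $\Phi=G_-G_+$ with $G_\pm\in\HH^\pm$, and set
\[
F=XG_-=YG_+^{-1},\qquad\phi=S(F),\qquad f=\frac2H\,\phi,\qquad\text{where }S(g)=(\partial_\mu g)g^{-1}\big|_{\mu=1}.
\]
The factors $G_\pm$ are unique up to a matrix independent of $\mu$, which does not affect $\phi$, because
\begin{equation}\label{cocycle}
S(gh)=S(g)+\Ad_{g(1)}S(h).
\end{equation}
The Sym formula of \cite{bs} at $\lambda=1$ becomes $4S-e_2$ after untwisting. So $f$ is, up to translation, the CMC $H$ surface of \cite{dit,bs}, with its smooth extension over $\PP^1$ found in \cite{bs}. Multiplying $X$ and $Y$ on the right by maps into $\HH^-$ and $\HH^+$ does not change $f$. Multiplying both on the left by a fixed loop changes $f$ by an isometry.

\begin{lemma}\label{gaugelemma}
Let $Z=Xh$, with $h(x)\in\HH^-$ smooth, and put $w=h(\infty)^{-1}\binom01$. Then
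\[
Z^{-1}Z'=-\mu\beta w^2+Z_0+O(\mu^{-1}),\qquad\det(w'+Z_0w,w)=\alpha,
\]
with $Z_0$ independent of $\mu$. Likewise, if $Z=Yh$ with $h(y)\in\HH^+$, and $w=h(0)^{-1}\binom10$, then $Z^{-1}Z'=\mu^{-1}\gamma w^2+Z_0+O(\mu)$ and $\det(w,w'+Z_0w)=\delta$.
\end{lemma}

\begin{proof}
Write $h=(I+h_1\mu^{-1}+\cdots)P^{-1}$, and let $\psi_0$ be the constant term of $X^{-1}X'$. The leading term of $Z^{-1}Z'$ is $\mu\beta\Ad_Pe_-$, and $Z_0=\Ad_P(\psi_0+\beta[e_-,h_1])-P'P^{-1}$. The matrix $\psi_0+\beta[e_-,h_1]$ has upper right entry $\alpha$, which gives the first statement. For the second, note that $Y(\mu^{-1})J$ is a map of the same kind as $X$, with $(\alpha,\beta)$ replaced by $(-\delta,-\gamma)$.
\end{proof}

\subsection{The structure equations}
Normalize $G_\pm$ so that $F(1)=I$, and put
\[
\xi=G_-(\infty)^{-1}\tbinom01,\qquad\eta=G_+(0)\tbinom10.
\]
Let $(-c,r)^t$ be the first column of $G_-(\infty)G_+(0)$, which is the middle factor of $\Phi$ in Theorem \ref{birkhoff}. Then $c=\det(\xi,\eta)$. We have $\Phi\in\PP^1$ exactly where $c=0$, and there $\eta=r\xi$ with $r\neq0$.

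\begin{proposition}\label{structprop}
On $\Sigma$ we have
\begin{gather}
F^{-1}\dd F=(\mu-1)\phi_x\,\dd x+(1-\mu^{-1})\phi_y\,\dd y,\label{mc}\\
\phi_x=-\beta\xi^2,\qquad\phi_y=-\gamma\eta^2,\qquad\det(\xi_x,\xi)=\alpha,\qquad\det(\eta,\eta_y)=\delta,\label{spin1}\\
\xi_y=-\gamma c\,\eta,\qquad\eta_x=-\beta c\,\xi,\qquad\phi_{xy}=[\phi_x,\phi_y]=2\beta\gamma c\,\xi\eta.\label{spin2}
\end{gather}
\end{proposition}

\begin{proof}
The loop $F^{-1}F_x=-(\partial_xG_+)G_+^{-1}$ is holomorphic in the disc, has at most a simple pole at $\infty$, and vanishes at $\mu=1$. It is therefore a multiple of $\mu-1$. The $y$-derivative is similar, and differentiating at $\mu=1$ identifies the coefficients in \eqref{mc}. Lemma \ref{gaugelemma} gives \eqref{spin1}, since $\xi^2\xi=\eta^2\eta=0$. Evaluating $F^{-1}F_x$ at $\mu=0$ gives $\eta_x=\phi_x\eta$. Evaluating $F^{-1}F_y=G_-^{-1}\partial_yG_-$ at $\infty$ gives $\xi_y=-\phi_y\xi$. These imply \eqref{spin2}.
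\end{proof}

\section{Frontals and fronts}\label{frontsect}

\noindent
A map $f$ of a surface into $\R^3$ is a \emph{frontal} if it has a smooth Euclidean unit normal $\nn$, and a \emph{front} if $(f,\nn)$ is an immersion. Define $\chi$ by $f_x\times f_y=\chi\nn$. A singular point is \emph{non-degenerate} if $\dd\chi\neq0$ there. The singular set is then a regular curve $\Gamma$, carrying a nowhere zero \emph{null field} $\zeta$ with $\dd f(\zeta)=0$.

Singularities are classified up to diffeomorphisms of source and target. We use the following criteria. The standard forms of all the singularities named are listed in \cite[Section 2.1]{ak}.
\begin{enumerate}
\item[(A)] A non-degenerate singular point of a front is a cuspidal edge, swallowtail or cuspidal butterfly if and only if $\det(\dot\Gamma,\zeta)$ vanishes there to order exactly $0$, $1$ or $2$, respectively \cite{krsuy,is}.
\item[(B)] A non-degenerate singular point of a frontal is a cuspidal cross cap if and only if $\det(\dot\Gamma,\zeta)\neq0$ and $\det(\dd f(\dot\Gamma),\dd\nn(\zeta),\nn)$ has a simple zero there \cite{fsuy}.
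\item[(C)] A point of a front where $\dd f$ has rank one and $\dd\chi=0$ is a cuspidal beaks if and only if $\det\Hess\chi<0$ and $\Hess\chi$ is non-zero on $\ker\dd f$ \cite{ist}.
\item[(D)] A point of a front where $\dd f=0$ is a $D_4^+$ singularity if and only if $\det\Hess\chi<0$ \cite{saji}.
\end{enumerate}
Each standard form satisfies the hypotheses of its own criterion. These hypotheses are therefore necessary as well.

\section{Behaviour of the surface at the small cells}

\noindent
The \emph{cluster set} of $f$ at $z_0\in M$ is the set of limits in $\LL^3$ of sequences $f(z_l)$ with $z_l\in\Sigma$ and $z_l\to z_0$. If $\Phi^{-1}(\PP^0)$ is dense, as in \cite{bs}, then $\Sigma$ can be replaced by this smaller set.

\begin{theorem}\label{cellthm}
Let $z_0=(x_0,y_0)$ lie in the closure of $\Sigma$, and let $\Phi(z_0)$ have level $n\geq1$.
\begin{enumerate}
\item Every neighbourhood of $z_0$ contains a coordinate segment in $\Sigma$ whose image has infinite Euclidean length. In particular, $f$ has no Lipschitz extension near $z_0$.
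\item If $n=1$, then $f=f_0+\nu/h$ near $z_0$, where $f_0$, $\nu$ and $h$ are smooth, $\nu\neq0$ is lightlike, and $h(z_0)=0$. Hence $\|f(z)\|\to\infty$ as $z\to z_0$.
\item Suppose that the zeros of $\beta$ and $\gamma$ are isolated. Then $f$ is unbounded on every neighbourhood of $z_0$. After an isometry of $\LL^3$, the cluster set at $z_0$ is the union of a subcollection of the lightlike lines
\[
\ell_j=-\frac{2j}{H}e_2+\R e_-,\qquad j=1,\dots,n-1.
\]
\item Suppose that the data are semi-regular, and that neither $\alpha$ nor $\delta$ vanishes identically on an interval with end point $x_0$, respectively $y_0$. Then the cluster set is $\ell_1\cup\dots\cup\ell_{n-1}$.
\end{enumerate}
\end{theorem}

\noindent
The subcollection in (3) is identified in Proposition \ref{clusterprop}. We need two lemmas.

\begin{lemma}\label{levelone}
Let $X_0,Y_0\in\HH$, with $X_0^{-1}Y_0$ of level one. For pairs of loops $(X,Y)$ near $(X_0,Y_0)$ there are $h\in\R$ and $\phi_0,\nu\in\LL^3$, depending smoothly on $(X,Y)$, with the following properties. The vector $\nu$ is non-zero and lightlike, $X^{-1}Y\in\Omega$ if and only if $h\neq0$, and in that case $S(F)=\phi_0+\nu/h$.
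\end{lemma}

\begin{proof}
We have $\Lie(\HH)=\Lie(\HH^-)+\R\mu e_++\Ad_T\Lie(\HH^+)$, and the summands overlap in finite dimension. By the implicit function theorem, every loop near a given loop of level one can be written as $g_-(I+h\mu e_+)Tg_+$, with $g_\pm\in\HH^\pm$ and $h$ depending smoothly on it. For $h=0$ the level is one. For $h\neq0$,
\[
(I+h\mu e_+)T=\bbar0&h\\-h^{-1}&\mu^{-1}\ebar(I+h^{-1}\mu e_-)\in\Omega .
\]
So $F=Yg_+^{-1}(I-h^{-1}\mu e_-)$. By \eqref{cocycle} we can take $\phi_0=S(Yg_+^{-1})$ and $\nu=-\Ad_{(Yg_+^{-1})(1)}e_-$.
\end{proof}

\subsection{A normal form for the data}
Take $z_0=(0,0)$, and write $\Phi(z_0)=g_-T^ng_+$. By Theorem \ref{birkhoff}, near $z_0$ we can factorize
\[
g_-^{-1}X(0)^{-1}X=X_1h_-,\qquad g_+Y(0)^{-1}Y=Y_1h_+,
\]
where $h_\pm\in\HH^\pm$, $X_1\in\HH^+$ equals $I$ at $\mu=0$, and $Y_1\in\HH^-$ equals $I$ at $\mu=\infty$. The pair $(X_1,T^nY_1)$ gives the same surface up to an isometry. Dropping the subscripts and using Lemma \ref{gaugelemma}, we may thus assume that
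\begin{equation}\label{normalform}
\Phi=X^{-1}T^nY,\quad X(0)=Y(0)=I,\quad X^{-1}X'=-\mu\beta w^2,\quad Y^{-1}Y'=\mu^{-1}\gamma\tilde w^2,
\end{equation}
with $\det(w',w)=\alpha$ and $\det(\tilde w,\tilde w')=\delta$.

Assume that the zeros of $\beta$ are isolated, and let $x\to0$ from one side. Let $\varepsilon_X$ be the sign of $\int_0^x\beta$ on that side. Below, $o(1)$ denotes an entire function of $\mu$ that tends to zero locally uniformly, and hence in the loop norm.

\begin{lemma}\label{schurlemma}
There is $\rho_X\in\{0,1,\dots,\infty\}$ such that, for each integer $0\le j\leq\rho_X$ and all small $x$, we have $X^{-1}T^j\in\HH^-N_j$, where $N_j$ is entire, $N_j|_{\mu=0}=I$, and
\begin{equation}\label{Nj}
N_j=\bbar1+o(1)&\mu\,b_j\,(1+o(1))\\ \mu\,b_{j-1}^{-1}(1+o(1))&1+o(1)\ebar .
\end{equation}
For $j=0$ the lower left entry is to be read as $o(1)$. The functions $b_j(x)$ are smooth and tend monotonically to $0$, and $b_j/b_{j-1}\to0$. We have $\varepsilon_Xb_j>0$ for $j<\rho_X$, and $b_{\rho_X}=0$ if $\rho_X$ is finite. Finally, $\rho_X=\infty$ unless $\alpha$ vanishes for all small $x$ on the given side.
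\end{lemma}

\begin{proof}
A \emph{Herglotz function} is a holomorphic function on the upper half plane with non-negative imaginary part. We construct
\[
N_j=\bbar A&\mu B\\ \mu C&D\ebar
\]
inductively, so that $A,D=1+o(1)$ and $\varepsilon_Xm$ is a Herglotz function, where $m=\mu B/D$.

\emph{The first step.} Take $N_0=X^{-1}=I+o(1)$. Its second column $p$ satisfies $p'=\mu\beta\det(w,p)\,w$. Therefore
\[
\det(p,\bar p)'=(\mu-\bar\mu)\,\beta\,|\det(w,p)|^2 .
\]
Since $\det(p,\bar p)=2i|D|^2\operatorname{Im}m$ vanishes at $x=0$, the function $\varepsilon_Xm$ is Herglotz.

\emph{The upper right entry.} Given $N_j$, put $b=b_j=B|_{\mu=0}$. Fix $R>0$. For small $x$, the function $m$ is holomorphic on $|\mu|<R$, real for real $\mu$, and zero at $0$. The integral representation of Herglotz functions \cite[Chapter 3]{akh} then reads
\[
\varepsilon_Xm(\mu)=\mu\int_{-1/R}^{1/R}\frac{\dd\pi(t)}{1-t\mu},
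\]
for a non-negative measure $\pi$ of mass $\varepsilon_Xb$. So $\varepsilon_Xb\geq0$ and $|B/D-b|\leq|b||\mu|/(R-|\mu|)$. As $R$ is arbitrary, $B=b(1+o(1))$.

Next apply Lemma \ref{gaugelemma} to $Z=T^jN_j^{-1}\in X\HH^-$. The loop $Z^{-1}Z'=-N_j'N_j^{-1}$ is entire and vanishes at $\mu=0$. Hence $N_j'N_j^{-1}=\mu\beta w_j^2$, where $\det(w_j',w_j)=\alpha$. In particular $b_j'=\beta(w_j)_1^2$, so $\varepsilon_Xb_j\ge0$ is non-decreasing in $|x|$. Either $b_j\neq0$ for all small $x$, or $b_j=0$ for all small $x$. In the second case $(w_j)_1$ vanishes, hence so does $\alpha$, and we stop with $\rho_X=j$.

\emph{The inductive step.} If $b\neq0$, put $\tilde B=B/b$ and $a=-\partial_\mu(\tilde B-D)|_{\mu=0}$, so that $a\to0$. Define
\[
N_{j+1}=\bbar a+\mu^{-1}&-b\\b^{-1}&0\ebar N_jT=\bbar(1+a\mu)A-\mu^2bC&\ b\big((\tilde B-D)/\mu+a\tilde B\big)\\ \mu A/b&\tilde B\ebar .
\]
The first factor is in $\HH^-$. The product is entire, and equals $I$ at $\mu=0$. Its diagonal entries are $1+o(1)$, because $\mu^2bC=(AD-1)/\tilde B$. Its lower left entry is as in \eqref{Nj}. Its upper right entry is $b\cdot o(1)$, so $b_{j+1}/b_j\to0$. The new function $m$ is
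\[
-\frac{b^2}{m}+\frac b\mu+ab .
\]
Up to a real constant, this is $-b^2/m$ with its pole at $0$ removed. Since $-\varepsilon_Xb^2/m$ is Herglotz, and removing a real pole preserves this property, the induction is complete.
\end{proof}

\noindent
Now apply the lemma to $Y(\mu^{-1})$, replace $\mu$ by $\mu^{-1}$, and invert. On each side of $y=0$ we obtain $\rho_Y$ and functions $d_i(y)$ with the same properties as the $b_j$. The sign is now $\varepsilon_Y=\operatorname{sign}\int_0^y\gamma$, and $\rho_Y=\infty$ unless $\delta$ vanishes near $0$ on that side. For $i\le\rho_Y$ we have $T^iY\in\tilde N_i\HH^+$, where
\begin{equation}\label{Mi}
\tilde N_i=\bbar1+o(1)&\mu^{-1}d_i\,(1+o(1))\\ \mu^{-1}d_{i-1}^{-1}(1+o(1))&1+o(1)\ebar .
\end{equation}
Here $o(1)$ is entire in $\mu^{-1}$, and the lower left entry is $o(1)$ for $i=0$. Each of the four open quadrants at $z_0$ thus has signs $\varepsilon_X,\varepsilon_Y$ and ranks $\rho_X,\rho_Y$.

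\subsection{The cluster set}

\begin{proposition}\label{clusterprop}
Assume \eqref{normalform}, with $n\geq1$, and that the zeros of $\beta$ and $\gamma$ are isolated. The cluster set at $z_0$ is the union of those lines $\ell_j$, $1\leq j\leq n-1$, for which some quadrant has
\begin{equation}\label{rule}
\varepsilon_X\varepsilon_Y=-1,\qquad j\leq\rho_X,\qquad n-j\leq\rho_Y.
\end{equation}
\end{proposition}

\begin{proof}
\emph{A formula for the surface.} Suppose that $j\leq\rho_X$, $i\leq\rho_Y$ and $i+j=n$. For $\kappa>0$ put
\[
\Delta=\diag(\kappa,1),\qquad N=\Delta^{-1}N_j\Delta,\qquad\tilde N=\Delta^{-1}\tilde N_i\Delta .
\]
We have $\Phi\in\HH^-N_j\tilde N_i\HH^+$. So $\Phi\in\Omega$ if and only if $N\tilde N=W_-W_+$ for some $W_\pm\in\HH^\pm$. We can then take $F=T^j\Delta N^{-1}W_-\Delta^{-1}$, and \eqref{cocycle} gives
\begin{equation}\label{phiformula}
\phi=-je_2+\bbar V_{11}&\kappa V_{12}\\V_{21}/\kappa&-V_{11}\ebar,\qquad V=S(N^{-1}W_-)=S(\tilde NW_+^{-1}).
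\end{equation}
The matrix $V$ is a continuous function of $(N,\tilde N)$ on the set where $N\tilde N\in\Omega$.

\emph{Every cluster value lies on one of the stated lines.} Take a sequence in $\Sigma$ tending to $z_0$, along which $\phi$ converges. Since $\Sigma$ is open and $\phi$ is continuous, we may assume that the sequence lies in one open quadrant.

In this quadrant $\rho_X+\rho_Y\geq n$. Otherwise, take $j=\rho_X$, $i=\rho_Y$ and $e=n-i-j>0$. Then $\Phi\in\HH^-N_jT^e\tilde N_i\HH^+$. The product $N_jT^e\tilde N_i$ is lower triangular, with upper left entry $\mu^ea_+a_-$, where $a_+$ and $a_-$ are holomorphic and non-vanishing inside and outside the circle respectively. If this product were $W_-W_+$, then $\mu^ea_+$ times the first row of $W_+^{-1}$ would equal $a_-^{-1}$ times the first row of $W_-$. By Liouville's theorem both sides would vanish, which is impossible.

At each point of the sequence, select the $n$ largest of the numbers
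\[
|b_0|>|b_1|>\cdots,\qquad|d_0|>|d_1|>\cdots,
\]
where only indices up to $n$ are considered. The selected numbers are non-zero, and come from $b_0,\dots,b_{j-1}$ and $d_0,\dots,d_{i-1}$ for some $i+j=n$. Let $\kappa$ be the smallest of them. Then $\kappa\to0$ and $|b_j|,|d_i|\leq\kappa$. Pass to a subsequence on which $j$ is constant. By \eqref{Nj} and \eqref{Mi}, along a further subsequence,
\[
N\to I+\mu(pe_++qe_-),\qquad\tilde N\to I+\mu^{-1}(\tilde pe_++\tilde qe_-).
\]
Here $q=\lim\kappa/b_{j-1}$ and $\tilde q=\lim\kappa/d_{i-1}$, with $q=0$ if $j=0$ and $\tilde q=0$ if $i=0$. Thus $\max(|q|,|\tilde q|)=1$. As the determinants are $1$, we have $pq=\tilde p\tilde q=0$. Since $\phi$ converges, \eqref{phiformula} shows that $V_{21}\to0$.

Suppose that $p\neq0$. Then $q=0$, $|\tilde q|=1$ and $\tilde p=0$. If $1+p\tilde q\neq0$, the limit of $N\tilde N$ is in $\Omega$, with $W_-=I+\mu^{-1}\tilde q(1+p\tilde q)^{-1}e_-$. So
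\begin{equation}\label{Vlimit}
V\to-pe_+-\frac{\tilde q}{1+p\tilde q}\Ad_{I-pe_+}e_- .
\end{equation}
The $(2,1)$ entry of this limit is $-\tilde q/(1+p\tilde q)\neq0$, a contradiction. If $1+p\tilde q=0$, the limit of $N\tilde N$ is
\[
\big(I+(p\mu)^{-1}e_-\big)\big(p\mu e_++\tilde q\mu^{-1}e_-\big),
\]
which has level one. By Lemma \ref{levelone}, $V$ tends to infinity in a direction that depends only on the limit of $(N,\tilde N)$. Letting $\tilde q\to-1/p$ in \eqref{Vlimit} shows that this direction is $\Ad_{I-pe_+}e_-$. So $|V_{21}|\to\infty$, again a contradiction.

The case $\tilde p\neq0$ is excluded in the same way. Here $\tilde q=p=0$ and $|q|=1$, the limit has level one if $1+\tilde pq=0$, and \eqref{Vlimit} is replaced by
\[
V\to-\tilde pe_+-\frac q{1+\tilde pq}\Ad_{I+\tilde pe_+}e_- .
\]

Hence $p=\tilde p=0$. The two limits then commute, and $V\to-(q+\tilde q)e_-$. It follows that $q=-\tilde q=\pm1$ and $V\to0$. Therefore $i,j\geq1$, and $b_{j-1}$ and $d_{i-1}$ have opposite signs, so \eqref{rule} holds. By \eqref{phiformula}, the limit of $f$ lies on $\ell_j$.

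\emph{Every point of these lines is a cluster value.} Assume \eqref{rule}, and put $i=n-j$ and $\kappa=|b_{j-1}(x)|$. For small $x$, the values of $y$ in the quadrant with $\kappa/2\leq|d_{i-1}(y)|\leq2\kappa$ form an interval, which tends to $0$ with $x$. Uniformly on this interval,
\[
N=I+\mu qe_-+o(1),\qquad\tilde N=I+\mu^{-1}\tilde qe_-+o(1),
\]
where $q=\varepsilon_X$ and $\tilde q=\kappa/d_{i-1}(y)$. So $N\tilde N\in\Omega$, and $V+(q+\tilde q)e_-\to0$. Along the interval, $-\tilde q/q$ runs between $1/2$ and $2$. Hence $V_{21}$ has opposite signs at the two ends, and is bounded away from zero there. For small $x$, the entry $V_{21}/\kappa$ therefore takes any prescribed real value. The other entries of $\phi$ tend to those of $-je_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cellthm}]
\emph{Item (1):} In a small square around $z_0$, join a point of $\Sigma$ to $z_0$ by a horizontal and a vertical segment. Let $z_1$ be the first point of this path outside $\Sigma$. It is the end point of a coordinate segment that otherwise lies in $\Sigma$. Suppose that the image of this segment had finite length. Then \eqref{mc} is a linear differential equation for $F$ with integrable coefficient, so $F$ converges in $\HH$ at $z_1$. Hence $G_-=X^{-1}F$ and $G_+=F^{-1}Y$ converge in the closed subgroups $\HH^-$ and $\HH^+$. This gives $z_1\in\Sigma$, a contradiction.

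\emph{Item (2):} This follows from Lemma \ref{levelone}.

\emph{Item (3):} On the segment just found, $\beta$ or $\gamma$, as appropriate, has constant sign near $z_1$. By \eqref{spin1}, the velocity of $f$ stays in one half of the light cone. So the $e_0$-component of $f$ is monotone, and its variation is the Euclidean length divided by $\sqrt2$. Hence $f$ is unbounded. The rest is Proposition \ref{clusterprop}.

\emph{Item (4):} All the ranks are infinite. One of $\beta(x_0)$ and $\gamma(y_0)$ is non-zero, so $\varepsilon_X$ or $\varepsilon_Y$ takes both values. Thus \eqref{rule} holds in some quadrant, for every $j$.
\end{proof}

\begin{remark}\label{einrem}
Embed $\LL^3$ in its conformal compactification by $f\mapsto[1:f:\langle f,f\rangle]$. At level one the surface becomes $[h:hf_0+\nu:h\langle f_0,f_0\rangle+2\langle f_0,\nu\rangle]$, which is smooth. The blow-ups found in \cite{bs} are therefore smooth passages through infinity.
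\end{remark}

\begin{remark}
If the zeros of $\beta$ or $\gamma$ accumulate, which semi-regularity excludes, we have proved only items (1) and (2). We do not know whether $f$ can then be bounded near a point of level $n\geq2$.
\end{remark}

\section{Finite singularities}\label{finitesect}

\noindent
By Proposition \ref{structprop}, the non-zero vector $\xi\eta$ is Lorentz orthogonal to $f_x$ and $f_y$. So $f$ is a frontal on $\Sigma$, with $\nn$ parallel to $\Ad_{e_0}(\xi\eta)$. Since $A\times B=-\frac12\Ad_{e_0}[A,B]$, the function $\chi$ is a non-vanishing multiple of $\beta\gamma c$. Define
\[
\sigma=r^4\alpha\gamma-\beta\delta,\qquad\tau=r^4\alpha\gamma+\beta\delta .
\]
Up to interchanging $(x,\alpha,\beta)$ with $(y,\delta,\gamma)$, every singular point falls under one item of the next theorem.

\begin{theorem}\label{singthm}
At a point of $\Sigma$ the following hold.
\begin{enumerate}
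\item If $\beta=0$ and $\gamma c\neq0$, then $f$ has a cuspidal edge if and only if $\alpha\beta'\neq0$.
\item If $c=0$ and $\beta\gamma\neq0$, then, with orders of zeros taken along the curve $c=0$,
\[
\begin{array}{rcl}
\text{cuspidal edge}&\leftrightarrow&\sigma\neq0\neq\tau,\\
\text{swallowtail}&\leftrightarrow&\tau\neq0,\text{ and $\sigma$ has a simple zero},\\
\text{cuspidal butterfly}&\leftrightarrow&\tau\neq0,\text{ and $\sigma$ has a double zero},\\
\text{cuspidal cross cap}&\leftrightarrow&\sigma\neq0,\text{ and $\tau$ has a simple zero}.
\end{array}
\]
In particular, a non-degenerate point at which the singular curve is characteristic is a cuspidal edge.
\item If $\beta=c=0$ and $\gamma\neq0$, then $f$ has a cuspidal beaks if and only if $\alpha\beta'\delta\neq0$.
\item If $\beta=\gamma=0$, then $f$ has a $D_4^+$ singularity if and only if $c\,\alpha\beta'\gamma'\delta\neq0$.
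\end{enumerate}
\end{theorem}

\begin{proof}
The map $f$ is a front exactly when $\dd(\xi\eta)$, taken modulo $\xi\eta$, is injective on $\ker\dd f$. Where $c=0$ we have $\eta=r\xi$ and $\xi_y=\eta_x=0$, so \eqref{spin1} gives
\begin{equation}\label{dc}
\dd c=r\alpha\,\dd x+r^{-1}\delta\,\dd y .
\end{equation}

\emph{Items (1) and (3):} The kernel of $\dd f$ is spanned by $\partial_x$, and $(\xi\eta)_x=\xi_x\eta$. So $f$ is a front if and only if $\alpha\neq0$. In (1), the point is non-degenerate if and only if $\beta'\neq0$. The singular curve is then transverse to $\partial_x$, and (A) applies. In (3), $\dd\chi=0$, and $\Hess\chi$ is a non-zero multiple of $\beta'\,\dd x\,(r\alpha\,\dd x+r^{-1}\delta\,\dd y)$. Now apply (C).

\emph{Item (2):} By \eqref{dc}, the point is non-degenerate if and only if $(\alpha,\delta)\neq0$, that is, $(\sigma,\tau)\neq0$. A null field is $\zeta=r^2\gamma\,\partial_x-\beta\,\partial_y$. Along the singular curve,
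\[
\dd c(\zeta)=\frac\sigma r,\qquad\dd(\xi\eta)(\zeta)=\xi\,(r^3\gamma\xi_x-\beta\eta_y),\qquad\det(r^3\gamma\xi_x-\beta\eta_y,\xi)=\frac\tau r .
\]
Thus $\det(\dot\Gamma,\zeta)$ is a non-vanishing multiple of $\sigma$. Also, $\dd\nn(\zeta)$ is $\tau$ times a non-vanishing field that is Euclidean orthogonal to $\nn$ and $\xi^2$. So $f$ is a front if and only if $\tau\neq0$. Where $\sigma\neq0$, the vector $\dd f(\dot\Gamma)$ is a non-zero multiple of $\xi^2$, and the determinant in (B) is a non-vanishing multiple of $\tau$. The four criteria follow from (A) and (B). At a non-degenerate characteristic point exactly one of $\alpha,\delta$ vanishes, so $\sigma=\pm\tau\neq0$.

\emph{Item (4):} Here $\dd f=0$, and $\Hess\chi$ is a non-zero multiple of $c\beta'\gamma'\,\dd x\,\dd y$. If $c\neq0$, then $(\xi\eta)_x$ and $(\xi\eta)_y$ are, modulo $\xi\eta$, non-zero multiples of $\alpha\eta^2$ and $\delta\xi^2$. Now apply (D).
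\end{proof}

\noindent
The last statement of item (2) identifies the singularities of characteristic type that are constructed from regular non-degenerate potentials in \cite[Section 7]{bs}.

\subsection{Higher order zeros of $\tau$}
Suppose that $c=\tau=0\neq\sigma$ at $z_0$. Then $\alpha\beta\gamma\delta\neq0$, and the singular curve is non-characteristic. As in \cite{bs}, choose null coordinates $x=v+u$, $y=v-u$, centred at $z_0$, in which the curve is $u=0$. After a rotation, along the curve we have
\[
f_v=s\,(-e_0+\cos\theta\,e_1+\sin\theta\,e_2),\qquad f_u=t\,(-e_0+\cos\theta\,e_1+\sin\theta\,e_2),
\]
with $\theta(0)=0$. Here $\theta'\neq0$, because $\alpha\ne0$. By \eqref{dc}, $\delta=-r^2\alpha$ on the curve, so $s$ and $t$ are non-vanishing multiples of $\sigma$ and $\tau$.

\begin{proposition}\label{skprop}
Suppose that $t(0)=t'(0)=0$, and that $K=t''(0)+6H\theta'(0)s(0)^2$ is not zero. Then the germ of $f$ at $z_0$ is equivalent to
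\[
(u,v)\mapsto\big(v,\ u^2,\ u^3(u^2+K\,t(v))\big).
\]
\end{proposition}

\begin{proof}
Take $\tan(\theta(x)/2)$ and $\tan(\theta(y)/2)$ as new null coordinates. Along $u=0$ we then have $\phi_v=\tilde s\,l$ and $\phi_u=\tilde t\,l$, where
\[
l=\tbinom1v^2,\qquad(\tilde s,\tilde t)=\frac{2H\cos^4(\theta/2)}{\theta'}\,(s,t).
\]
Put $\tilde K=\tilde t''(0)+12\tilde s(0)^2$. Then $\tilde K=8HK/\theta'(0)^3$, so $\tilde K\tilde t$ is a positive multiple of $Kt$. We drop the tildes.

We have $l'''=0$, $[l,l']=2l$, $[l,l'']=2l'$ and $[l',l'']=2l''$. Equation \eqref{spin2} reads $\phi_{uu}=\phi_{vv}-2[\phi_u,\phi_v]$. For $\phi_k=\partial_u^k\phi|_{u=0}$ this gives
\begin{gather*}
\phi_0'=sl,\qquad\phi_1=tl,\qquad\phi_2=(sl)',\qquad\phi_3=(tl)''+4(s^2-t^2)l,\\
\phi_5=\phi_3''-2\big([\phi_4,\phi_0']+3[\phi_3,\phi_1']+3[\phi_2,\phi_2']+[\phi_1,\phi_3']\big).
\end{gather*}
Let $(P,Q,R)$ be the components of $\phi-\phi(z_0)$ in the basis $l(0),l'(0),l''(0)$. At the origin, $\partial_u^5R=(6t''+4s^2)-12s^2$. On the curve $P=0$ we find, with coefficients evaluated at $0$ and $*$ denoting constants,
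\begin{gather*}
v=*\,u^2-\frac{t''+4s^2}{6s}u^3+O(u^4),\qquad Q=\frac s2u^2+O(u^4),\\
R=\frac s2u^2v+*\,u^4+\frac{6t''-8s^2}{120}u^5+O(u^6)=*\,u^4-\frac K{30}u^5+O(u^6).
\end{gather*}

By the Morse lemma with a parameter, there are coordinates $(P,w)$ in which $Q=Q_0(P)+\frac12s(0)w^2$, with $w=u+O(u^3)$ on $P=0$. By Whitney's lemma on even functions, $R=R_0(P,w^2)+wR_1(P,w^2)$. The singular set is $\{w=R_1=0\}$, and it is a regular curve. So $R_1=w^2g(P,w^2)$ for some $g$. Thus $\phi$ is equivalent to $(P,w^2,w^3g(P,w^2))$, where $g(0,0)=0$ and $\partial_2g(0,0)=-K/30$.

Let $\zeta$ be a vector field which is null along $u=0$ and points towards $u>0$. Up to a positive factor, the function $\det(\phi_v,\zeta^2\phi,\zeta^3\phi)$ along $u=0$ does not depend on $\zeta$. We normalize it by $\det(l,l',l'')=1$. For $\zeta=\partial_w$ it is a positive multiple of $g(P,0)$. For $\zeta=\partial_u-(t/s)\partial_v$, the formulae for $\phi_k$ give
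\[
\zeta^2\phi\equiv\frac{s^2-t^2}{s}\,l'\pmod l,\qquad\zeta^3\phi\equiv-\frac{2t(s^2-t^2)}{s^2}\,l''\pmod{l,l'} .
\]
So $g(P,0)$ is a positive multiple of $-t$. By the implicit function theorem, $g(P,W)=U(P,W)\,(W+g_1(P))$, where $U(0,0)=-K/30$. Hence $g_1$ is a positive multiple of $Kt$. To finish, divide the third component by $U$, rescale $w$ by a function of $P$, and replace $P$ by the parameter $v$ of the singular curve.
\end{proof}

\begin{remark}
The condition $K\neq0$ is automatic if $t''(0)=0$. So a zero of $t$ of order $k+1\geq3$ always gives a cuspidal $S_k$ singularity $(v,u^2,u^3(u^2\pm v^{k+1}))$. If $t\equiv0$, we always get the $(2,5)$-cuspidal edge $(v,u^2,u^5)$, and never a fold. Compare \cite{hks} for the spacelike case.

A double zero gives a cuspidal $S_1^+$ or $S_1^-$, according to the sign of $Kt''(0)$. Both occur, since $s$, $t$ and $\theta$ can be prescribed \cite[Theorem 6.7]{bs}. For $H=0$ only $S_1^+$ is possible \cite{ak}. We have not classified the case $K=0$.
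\end{remark}

\section{Generic singularities}

\noindent
Let $\mathcal D$ be the space of all data on $M$, with the topology of $C^\infty$ convergence on compact sets. It is the product of $\HH^2$ with a Fr\'echet space of potentials, and so it is a Baire space.

\begin{theorem}\label{genthm}
For all data in a residual subset of $\mathcal D$:
\begin{enumerate}
\item $\Phi$ meets only the cells $\PP^k$ with $|k|\leq2$, and $f$ extends to a smooth map from the whole of $M$ to the conformal compactification of $\LL^3$;
\item every singular point of $f:\Sigma\to\LL^3$ is a cuspidal edge, a swallowtail, a cuspidal cross cap, a cuspidal beaks or a $D_4^+$ singularity.
\end{enumerate}
Each of these five types occurs for all data in some non-empty open subset of $\mathcal D$.
\end{theorem}

\begin{proof}
Consider the following conditions:
\begin{enumerate}
\item[(a)] the zeros of $\alpha\beta$ and of $\gamma\delta$ are simple;
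\item[(b)] $\Phi\in\PP^0$ at every point where $\alpha\beta=\gamma\delta=0$;
\item[(c)] $\Phi$ is transverse to every cell;
\item[(d)] on $\Sigma\cap\{\alpha\beta\gamma\delta\neq0\}$, zero is a regular value of $(c,\sigma)$ and of $(c,\tau)$.
\end{enumerate}

\emph{These conditions imply (1) and (2).} By (c), $\Sigma$ is dense and $\Phi$ misses the cells with $|k|\geq3$. Item (1) then follows from Remark \ref{einrem}. For (2), we go through the cases of Theorem \ref{singthm}. If $\beta=0$, then $\alpha\beta'\neq0$ by (a), and similarly for $\gamma$. If $\beta=c=0$, then $\gamma\delta\neq0$ by (b). If $\beta=\gamma=0$, then $c\neq0$ by (b). This settles cases (1), (3) and (4). In case (2) we have $(\alpha,\delta)\neq0$ by (b). If one of $\alpha,\delta$ vanishes, the point is a cuspidal edge. Otherwise $\sigma$ and $\tau$ do not both vanish, and their zeros along $c=0$ are simple by (d).

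\emph{They define a $G_\delta$ set.} The set of pairs (data, point) at which one of the conditions fails is a countable union of locally closed subsets of $\mathcal D\times M$. It is therefore an $F_\sigma$ set. Since $M$ is $\sigma$-compact, so is its projection to $\mathcal D$.

\emph{They hold on a dense set.} By Sard's theorem, (a) can be achieved by adding small constants to $\alpha,\beta,\gamma,\delta$. Now keep the potentials fixed, and replace $Y$ by $gY$ with $g\in\HH$. The map
\[
\HH\times M\to M\times\HH,\qquad(g,z)\mapsto\big(z,\,X(x)^{-1}g\,Y(y)\big)
\]
is a diffeomorphism, and so it is transverse to every submanifold. By Abraham's parametric transversality theorem \cite[Theorem 19.1]{ar}, for a residual set of $g$ the graph of $X^{-1}gY$ is transverse to any given countable family of submanifolds of finite codimension.

For (b), use the submanifolds $\{z\}\times\PP^k$, where $k\neq0$ and $z$ is one of the countably many points with $\alpha\beta=\gamma\delta=0$. They have codimension at least three, so the graph misses them. For (c), use $M\times\PP^k$. For (d), regard $(c,r)$ as a map $\Omega\to\R^2$. By Theorem \ref{birkhoff} it is a submersion. Also $\partial_r\sigma=\partial_r\tau=4r^3\alpha\gamma$, and $r\neq0$ where $c=0$. So $(c,\sigma)$ and $(c,\tau)$ are submersions along their zero sets in $\{\alpha\beta\gamma\delta\neq0\}\times\Omega$. Transversality to these two zero sets is condition (d).

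\emph{Each type occurs stably.} Assume that $0\in M$, and take $X(0)=I$. If $Y(0)=I$, $\alpha=\delta=1$, $\beta=x$ and $\gamma=y$, then the origin is a $D_4^+$ singularity.

Next take $Y(0)=J$, so that $c=0$ and $r=-1$ at the origin. The choice $\beta=x$, $\alpha=\gamma=\delta=1$ gives a cuspidal beaks. For $\beta=\gamma=1$, $\delta=\pm1$ and $\alpha=1+Cx$, we have $\sigma=1\mp1$ and $\tau=1\pm1$ at the origin. There $\dd c$ and $\dd r$ do not depend on $C$, and $\dd x\wedge\dd c\neq0$. So for all but one value of $C$ we get a swallowtail, respectively a cuspidal cross cap.

In these four examples the origin is a transverse zero of $(\beta,\gamma)$, $(\beta,c)$, $(c,\sigma)$ or $(c,\tau)$, and the remaining conditions in Theorem \ref{singthm} are open. The singularity therefore persists under small perturbations of the data. So do the cuspidal edges near it.
\end{proof}

\begin{remark}
Semi-regular data have no $D_4^+$ points, and regular data have no cuspidal beaks either. For regular data the list thus reduces to the three types of \cite{bs}, now with no restriction on the singular points. The example of a cuspidal beaks above is semi-regular. So, for semi-regular data, the list has four members.
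\end{remark}

\begin{thebibliography}{99}

\bibitem{ar} R.~Abraham and J.~Robbin, \emph{Transversal mappings and flows}, Benjamin, 1967.

\bibitem{ak} S.~Akamine, \emph{Singularities of generalized timelike minimal surfaces in Lorentz-Minkowski 3-space}, arXiv:2408.00313.

\bibitem{akk} S.~Akamine and H.~Kiyohara, \emph{Singularities on timelike minimal surfaces in Lorentzian Heisenberg group}, arXiv:2602.15414.

\bibitem{akh} N.~I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, 1965.

\bibitem{br} D.~Brander, \emph{Singularities of spacelike constant mean curvature surfaces in Lorentz-Minkowski space}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011).

\bibitem{brs} D.~Brander, W.~Rossman and N.~Schmitt, \emph{Holomorphic representation of constant mean curvature surfaces in Minkowski space: consequences of non-compactness in loop group methods}, Adv. Math. \textbf{223} (2010).

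\bibitem{bs} D.~Brander and M.~Svensson, \emph{Timelike constant mean curvature surfaces with singularities}, J. Geom. Anal. \textbf{24} (2014). Numbering as in arXiv:1110.4449.

\bibitem{bt} D.~Brander and F.~Tari, \emph{Wave maps and constant curvature surfaces: singularities and bifurcations}, arXiv:1911.06856.

\bibitem{db} L.~de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{dit} J.~Dorfmeister, J.~Inoguchi and M.~Toda, \emph{Weierstra\ss-type representation of timelike surfaces with constant mean curvature}, Contemp. Math. \textbf{308} (2002).

\bibitem{fsuy} S.~Fujimori, K.~Saji, M.~Umehara and K.~Yamada, \emph{Singularities of maximal surfaces}, Math. Z. \textbf{259} (2008).

\bibitem{hks} A.~Honda, M.~Koiso and K.~Saji, \emph{Fold singularities on spacelike CMC surfaces in Lorentz-Minkowski space}, arXiv:1509.03050.

\bibitem{is} S.~Izumiya and K.~Saji, \emph{The mandala of Legendrian dualities for pseudo-spheres in Lorentz-Minkowski space and ``flat'' spacelike surfaces}, J. Singul. \textbf{2} (2010).

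\bibitem{ist} S.~Izumiya, K.~Saji and M.~Takahashi, \emph{Horospherical flat surfaces in hyperbolic 3-space}, J. Math. Soc. Japan \textbf{62} (2010).

\bibitem{krsuy} M.~Kokubu, W.~Rossman, K.~Saji, M.~Umehara and K.~Yamada, \emph{Singularities of flat fronts in hyperbolic space}, Pacific J. Math. \textbf{221} (2005).

\bibitem{ps} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{saji} K.~Saji, \emph{Criteria for $D_4$ singularities of wave fronts}, Tohoku Math. J. \textbf{63} (2011).

\end{thebibliography}

\end{document}
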